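\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Statement}{Statement}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\h}{\hbar}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Al}{\mathcal{A}l}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}_{=}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title{\bf All primitive group factors of the colored HOMFLY and Alexander polynomials and KP dispersion relations}
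\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mishnyakov and Sleptsov showed that the group factors of the colored Alexander polynomial are constrained by the dispersion relations of KP solitons. They also observed that this constraint does not determine them. We determine the primitive group factors exactly, in every order, for all Young diagrams, and for the full colored HOMFLY polynomial as well as for its limit $N=0$. They are cut out by translation invariance, parity, a genus bound and the KP dispersion relations. There is no further constraint, because every solution is realized by Jacobi diagrams. We give an explicit basis labelled by Young diagrams whose first two rows are equal. We also give a closed generating function for the number of independent primitive Vassiliev invariants of order $n$ contained in colored HOMFLY polynomials. This number is asymptotic to $p(n)/4$, where $p(n)$ is the number of partitions. The main tool is a four-point identity for $\gl_N$ which adds two loops to a diagram without changing its weight modulo $N$.

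\medskip\noindent
\textsc{MSC2020 Subject Classification}: 57K14, 57K16, 37K10, 17B35.
\end{abstract}

\section{Introduction}

Wilson loop averages in $SU(N)$ Chern--Simons theory are the colored HOMFLY polynomials of knots \cite{Witten}. Each order of their perturbative expansion is a sum of products of two quantities. One is a Vassiliev invariant of the knot. The other is a group factor, which is a polynomial in $N$ and in the Casimir eigenvalues of the representation. Knowing which polynomials occur as group factors amounts to knowing all universal constraints on the representation dependence of a Wilson loop. It also tells us how many Vassiliev invariants the theory contains.

In principle the group factors are obtained by evaluating Jacobi diagrams. However, no basis of Jacobi diagrams is known in general, and even their number is known only up to order 12 \cite{Kneissler}. Mishnyakov and Sleptsov \cite{MS}, following \cite{MMMMS}, proposed to describe group factors by their symmetries instead. For the colored Alexander polynomial they solved the constraint that comes from single hook representations. Its solutions form the ideal generated by the dispersion relations of one-soliton $\tau$-functions of the Kadomtsev--Petviashvili (KP) hierarchy. The true group factors span a proper subspace of this ideal, and finding that subspace was left open.

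More symmetries were found afterwards \cite{MST1,MST2,LST1,LST2}. A symmetry, however, only bounds the space of group factors from above. To show that a list of symmetries is complete, one has to realize each of their solutions by diagrams. We do this here, in all orders and with $N$ as a free variable.

The paper is organized as follows. Section~\ref{sec:2} fixes notation and reviews earlier work, and Section~\ref{sec:3} states the results. In Section~\ref{sec:4} we reduce the problem to the weights of connected diagrams. In Section~\ref{sec:5} we derive the equations that these weights satisfy and solve them. Section~\ref{sec:6} contains the four-point identity. In Section~\ref{sec:7} we prove that every solution is realized and deduce the results.

\section{Knot invariants}\label{sec:2}

Let $\HH^\K_R(q,a)$ be the HOMFLY polynomial of a zero-framed knot $\K$ colored by a Young diagram $R$, normalized to be $1$ on the unknot. It is a Laurent polynomial \cite{Morton}. The colored Alexander polynomial is $\A^\K_R(q)=\HH^\K_R(q,1)$. We expand the logarithm:
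\begin{equation}\label{log}
\log \HH^\K_R(e^\h,e^{N\h})=\sum_{n\ge2} r^\K_n(N,R)\,\h^n .
\end{equation}

\begin{Definition}
The space of \emph{primitive group factors} of order $n$ is $\G_n=\Span_\Q\{r_n^\K\}$, where $\K$ runs over all knots. Its specialization at $N=0$ is denoted by $\G^0_n$. We put $d_n=\dim\G_n$ and $d^0_n=\dim \G^0_n$.
\end{Definition}

Thus $d_n$ and $d_n^0$ count the independent primitive Vassiliev invariants of order $n$ in the colored HOMFLY and Alexander polynomials. The group factors of $\HH^\K_R$ itself are products of primitive ones.

The dependence on $R$ is expressed through the Casimir eigenvalues
\begin{equation}
C_k(R)=\sum_{i\ge1}\Big[(R_i-i+\tfrac12)^k-(-i+\tfrac12)^k\Big].
\end{equation}
They are algebraically independent: on diagrams with at most $s$ rows, $C_1,\dots,C_s$ differ by constants from the first $s$ power sums of $s$ variables. On a single hook $R=[r,1^s]$ we have
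\begin{equation}\label{hook}
C_k=x^k-y^k,\qquad x=r-\tfrac12,\quad y=-s-\tfrac12,\quad x-y=|R| .
\end{equation}

\begin{Statement}[\cite{MPS}, Theorem 1.1]\label{onehook}
For every knot and every single hook diagram $R$ one has $\A^\K_R(q)=\A^\K_{[1]}(q^{|R|})$.
\end{Statement}

Let $\Al\subset\Q[C_1,C_2,\dots]$ be the ideal of polynomials that vanish under the substitution \eqref{hook}. The main theorem of \cite{MS} says that $\Al$ is generated by the dispersion relations of one-soliton KP $\tau$-functions, with the momenta replaced by the $C_k$. We use this theorem only to interpret the condition of belonging to $\Al$.

The following was known about $\G_n$ and $\G_n^0$.
\begin{itemize}
\item The tug-the-hook symmetry of $\A_R^\K$ was proposed in \cite{MST1}, where its solutions were labelled by diagrams with equal first two rows. It was extended to $\HH_R^\K$ in \cite{MST2}. Lanina, Sleptsov and Tselousov \cite{LST1,LST2} combined it with other symmetries and tabulated primitive group factors through order 11. The kernel of the weight system was constructed in low orders in \cite{KLS}.
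\item Dasbach \cite{Dasbach}, developing the method of Chmutov and Duzhin \cite{CD}, analysed the planar part of the $\gl_N$ weight of connected diagrams. His bounds determine the growth of $d_n$ up to a power of $n$. Broadhurst \cite{Broadhurst} fitted generating functions to Kneissler's all-genus data for diagrams with at most six legs.
\item For the fundamental representation the problem was solved by Lieberum \cite{Lieberum}. Chmutov, Dasbach and Vaintrob \cite{CDV} recently refined this by the number of legs, which covers connected satellites. They found that the image is as large as the elementary constraints allow.
\end{itemize}
To our knowledge, neither $\G_n$ nor $\G_n^0$ has been determined for general $n$.

\section{Summary of results}\label{sec:3}

We work in the ring $\mathcal R=\Q[p_0,p_1,p_2,\dots]$, where $p_0=N$. A monomial $p_{k_1}\cdots p_{k_m}$ has \emph{weight} $k_1+\dots+k_m$ and \emph{length} $m$. Factors of $N$ count towards the length. Define a derivation $L$ and a ring homomorphism $\eta$ by
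\begin{equation}
L=\sum_{k\ge1}k\,p_{k-1}\frac{\partial}{\partial p_k},\qquad \eta(p_k)=x^k-y^k\quad(k\ge0).
\end{equation}
Then $\eta(f)=0$ if and only if $f|_{N=0}$ lies in $\Al$ after renaming $p_k$ as $C_k$. Each $f\in\mathcal R$ defines a function of $N$ and $R$:
\begin{equation}\label{hat}
\hat f(N,R)=f\big|_{p_k=C_k(R)+\theta_k}-f\big|_{p_k=\theta_k},\qquad \theta_k=\sum_{i=1}^N(\tfrac12-i)^k .
\end{equation}
Here $C_0=0$, and $\theta_k$ is a polynomial in $N$ that vanishes at $N=0$. The map $f\mapsto\hat f$ is injective on polynomials without terms of weight zero. On such polynomials, setting $N=0$ simply replaces $p_k$ by $C_k$.

\paragraph{Description of group factors.}
For a polynomial $F(t_0,\dots,t_{m-1})$, let $\langle F\rangle\in\mathcal R$ be obtained by replacing each monomial $t_0^{k_0}\cdots t_{m-1}^{k_{m-1}}$ by $p_{k_0}\cdots p_{k_{m-1}}$. Put
\begin{equation}
Y(a_1,\dots,a_{m-1})=\Big\langle\prod_{j=1}^{m-1}(t_j-t_0)^{a_j}\Big\rangle,\qquad
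w_u=Y(u)=\sum_{k=0}^u(-1)^k\binom uk p_kp_{u-k}.
\end{equation}
Let $\Y$ be the set of nonempty Young diagrams $\lambda$ with $\lambda_1=\lambda_2$ and $|\lambda|$ even. For $\lambda\in\Y$ with $l=l(\lambda)$ rows define
\begin{equation}
Y_\lambda=Y(2\lambda_1,\lambda_3,\dots,\lambda_l),\qquad
\overline Y_\lambda=\begin{cases}Y_\lambda,& l\text{ odd},\\ Y_\lambda-w_{|\lambda|},& l\text{ even}.\end{cases}
\end{equation}

\begin{Theorem}\label{thmA}
The space $\G_n$ consists exactly of the functions $\hat f$ with $f=\sum_u f_u$, where $u$ is even, $2\le u\le n$, $f_u$ has weight $u$, and
\begin{enumerate}
\item[(i)] $Lf_u=0$;
\item[(ii)] every monomial of $f_u$ has length $m\le n-u+2$, with $m\equiv n \pmod 2$;
\item[(iii)] $\eta(f_u)=0$ if $u<n$.
\end{enumerate}
A basis $B_n$ of these polynomials $f$ is formed by
\begin{equation}\label{basis}
w_n\ \ (n\text{ even}),\qquad \overline Y_\lambda\ \ (k=0,\ l(\lambda)\ge3),\qquad N^kY_\lambda\ \ (k\ge1),
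\end{equation}
where $\lambda\in\Y$ and $n+2-|\lambda|-l(\lambda)-k$ is even and nonnegative. In the expansion
\begin{equation}
\boxed{\ \log\HH^\K_R=\sum_{n\ge 2}\h^n\sum_{f\in B_n}v^\K_{n,f}\,\hat f(N,R)\ }
\end{equation}
the coefficients $v_{n,f}$ are algebraically independent primitive Vassiliev invariants.
\end{Theorem}

\paragraph{Integrability.}
Condition (iii) is the KP constraint of \cite{MS}. By Theorem~\ref{thmA}, it is the only relation between terms of different length, even when $N$ is arbitrary. At $N=0$ the operator $L$ becomes
\[
L_0=\sum_{k\ge2}kC_{k-1}\frac{\partial}{\partial C_k}.
\]
On Young diagrams this is the infinitesimal tug-the-hook transformation. On solitons it generates the common shift of the spectral parameters $x,y$. The problem left open in \cite{MS} has the following answer.

\begin{Theorem}\label{thmB}
\begin{enumerate}
\item[(a)] The space $\G^0_n$ is described by the conditions of Theorem~\ref{thmA} in the ring $\Q[C_1,C_2,\dots]$, with $L_0$ in place of $L$. The polynomials $w_n$ and $\overline Y_\lambda$ of \eqref{basis}, taken at $N=0$, form a basis of it.
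\item[(b)] The coefficients of the $\h$-expansion of $\A^\K_R(q)-\A^\K_{[1]}(q^{|R|})$, over all orders and all knots, span exactly
\begin{equation}
\boxed{\ \{f\in\Al:\ L_0f=0,\ \text{all terms of $f$ have even weight}\}.\ }
\end{equation}
\end{enumerate}
\end{Theorem}

\paragraph{The number of invariants.}
Put $P(z)=\prod_{i\ge1}(1-z^i)^{-1}=\sum p(n)z^n$ and $Q(z)=\prod_{i\ge1}(1+z^{2i-1})$.

\begin{Theorem}\label{thmC}
The dimensions are given by
\begin{align}
\sum_{n\ge2}d_nz^{n+2}&=\frac{P(z)}{2(1+z)}+\frac{Q(z)}{2(1-z)}-\frac1{(1-z)(1-z^2)}-\frac{z^6}{(1-z^2)^2},\label{gf}\\
\sum_{n\ge2}d^0_nz^{n+2}&=\frac{(1-z)P(z)}{2(1+z)}+\frac{Q(z)}{2}-\frac1{1-z^2}-\frac{z^6}{(1-z^2)^2}.\label{gf0}
\end{align}
In particular, $d_n\sim p(n)/4$ as $n\to\infty$.
\end{Theorem}

The first values are listed below. The last row is the number of all primitive Vassiliev invariants \cite{Kneissler}.
\begin{center}
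\begin{tabular}{c|ccccccccccc}
$n$&2&3&4&5&6&7&8&9&10&11&12\\\hline
$d^0_n$&1&0&1&0&2&1&3&2&6&4&10\\
$d_n$&1&1&2&3&5&8&11&16&22&30&40\\
$\dim\Prim_n$&1&1&2&3&5&8&12&18&27&39&55
\end{tabular}
\end{center}
For $n\le11$, $d_n$ equals the number of primitive factors tabulated in \cite{LST2}. The first primitive invariant missed by the HOMFLY polynomials has order 8, in agreement with \cite{KLS}.

Of course $\dim\Prim_n\ge d_n$. The lower bound of \cite{Dasbach} is at most $p(n+2)-p(n+1)\sim\pi p(n)/\sqrt{6n}$. Theorem~\ref{thmC} improves it by a factor of order $\sqrt n$, and no further improvement can come from the $\gl_N$ weight system.

\section{Group factors and Jacobi diagrams}\label{sec:4}

An open Jacobi diagram is a graph with univalent vertices (legs) and cyclically oriented trivalent vertices. Its order is half the number of its vertices. A connected diagram with $u$ legs and $g$ loops (first Betti number) has $u+2g-2$ trivalent vertices, so its order is $n=u+g-1$.

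Given such a diagram $D$, place the form $\tr(M_1[M_2,M_3])$ at each trivalent vertex and a matrix $X\in\gl_N$ at each leg. Then contract along the edges with $\sum_{i,j} E_{ij}\otimes E_{ji}$. The contractions are carried out by the identities
\begin{equation}\label{fierz}
\sum_{i,j}E_{ij}AE_{ji}=\tr A\cdot 1,\qquad \sum_{i,j}\tr(E_{ij}A)\tr(E_{ji}B)=\tr(AB).
\end{equation}
The result is a polynomial $f_D\in\mathcal R$ in $p_k=\tr X^k$. It has weight $u$ and is the same for all $N$.

\begin{Definition}
For $g,u\ge1$, let $V_{g,u}\subset\mathcal R$ be the span of the $f_D$ over all connected diagrams $D$ with $g$ loops and $u$ legs.
\end{Definition}

We use three standard facts.
\begin{enumerate}
\item[(F1)] \cite{Kontsevich,BN,CDM} Let $Z(\K)$ be the Kontsevich integral of a zero-framed knot, normalized to be $1$ on the unknot. Then $\log Z(\K)=\sum_{n\ge2}z_n(\K)$, where $z_n(\K)$ lies in the space $\Prim_n$ of primitive elements. This space is spanned by the symmetrizations of connected open diagrams of order $n$. The coordinates of the $z_n$, in any bases, are algebraically independent primitive Vassiliev invariants.
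\item[(F2)] \cite{LM,CDM} For an integer $N\ge l(R)$, the $\gl_N$ weight system maps $Z(\K)$ to a central element that acts in the representation $R$ by $\HH^\K_R(e^\h,e^{N\h})$. Here order $n$ is weighted by $(c\h)^n$, where the constant $c\neq0$ depends only on conventions. The weight system is multiplicative. It sends the symmetrization of $D$ to the symmetrization $\operatorname{sym}(f_D)\in U(\gl_N)$.
\item[(F3)] \cite{Duflo,BGRT} Let $\Omega(X)=\det^{1/2}\big(\sinh(\tfrac12\ad X)/\tfrac12\ad X\big)$, and let $\partial_\Omega$ be the corresponding differential operator. For an invariant polynomial $f$, the element $\operatorname{sym}(\partial_\Omega f)$ acts in the representation $R$ by $f(R+\rho)$, where $\rho_i=\frac{N+1}2-i$.
\end{enumerate}

\begin{Proposition}\label{reduction}
The map $f\mapsto\hat f$ is an isomorphism from $\bigoplus_{u+g-1=n}V_{g,u}$ onto $\G_n$.
\end{Proposition}

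\begin{proof}
By (F1), the elements $z_n(\K)$ span $\Prim_n$. By (F2), $\G_n$ is therefore spanned by the eigenvalues of $\operatorname{sym}(f_D)$ for connected $D$ of order $n$. Trees of order $n\ge2$ contribute nothing, since they have a vertex carrying two legs and $[X,X]=0$.

The series $\Omega$ is the exponential of a linear combination of the polynomials $\tr(\ad X)^{2k}$, which are the weights of wheels. Hence $\partial_\Omega$ acts on $f_D$ by gluing all the legs of several wheels to legs of $D$. This preserves connectedness and order. So $\partial_\Omega f_D=f_{D'}+\text{const}$, where $D'$ is $D$ plus a combination of connected diagrams of order $n$ with a smaller, positive number of legs. By induction on the number of legs, the $D'$ span the same space as the $D$.

The element $\operatorname{sym}(f_{D'})$ acts by zero in the trivial representation. By (F3), it therefore acts in $R$ by $f_D(R+\rho)-f_D(\rho)$. The identity matrix is annihilated at every trivalent vertex, so $f_D$ does not change when $X$ is shifted by a scalar. After the shift by $-N/2$, the eigenvalue becomes $\hat f_D(N,R)$.

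This holds for all integers $N\ge l(R)$, hence identically in $N$. Injectivity was noted after \eqref{hat}.
\end{proof}

\section{Equations on the group factors}\label{sec:5}

\subsection{The equations}

Let $U_{m,u}$ be the space of polynomials of length $m$ and weight $u>0$ that are annihilated by $L$. Put
\[
\widetilde U_{m,u}=U_{m,u}\oplus U_{m-2,u}\oplus U_{m-4,u}\oplus\cdots .
\]

\begin{Definition}
For odd $u$ put $E_{g,u}=0$. For even $u$ put
\begin{equation}
E_{1,u}=U_{2,u},\qquad E_{g,u}=\{f\in\widetilde U_{g+1,u}:\ \eta(f)=0\}\quad(g\ge2).
\end{equation}
\end{Definition}

With $g=n-u+1$, these are the conditions of Theorem~\ref{thmA}.

We recall the surface formula for $f_D$ \cite{BN,CD}. We may assume that no vertex of $D$ carries two legs. If $g=1$, then $D$ is a wheel and $f_D=\pm\tr(\ad X)^u=\pm w_u$. If $g\ge2$, then $D$ is a connected cubic graph $\Gamma$ with $2g-2$ vertices and with $a_e$ legs attached to each edge $e$. Orient the edges and take $X$ diagonal, so that $\ad X$ multiplies $E_{ij}$ by $x_i-x_j$. Expanding the commutator at each vertex of $\Gamma$ gives
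\begin{equation}\label{surface}
f_D=\pm\sum_\sigma(-1)^{|\sigma|}\Big\langle\prod_e\big(t_{e^+}-t_{e^-}\big)^{a_e}\Big\rangle .
\end{equation}
Here $\sigma$ runs over the choices of cyclic orders at the vertices of $\Gamma$, and $|\sigma|$ is the number of reversed vertices. Each $\sigma$ thickens $\Gamma$ to an oriented surface, and there is one variable $t$ for each boundary circle. The circles $e^+$ and $e^-$ lie to the left and to the right of $e$. A surface of genus $h$ has $g+1-2h$ boundary circles.

\begin{Lemma}\label{necessary}
$V_{g,u}\subset E_{g,u}$.
\end{Lemma}

\begin{proof}
We have $L\langle F\rangle=\langle\sum_j\partial F/\partial t_j\rangle$. Hence $w_u\in U_{2,u}$, and $w_u=0$ for odd $u$. This settles $g=1$.

Let $g\ge2$. A surface of genus $h$ contributes to \eqref{surface} an element of $U_{g+1-2h,u}$. Reversing all $2g-2$ vertices preserves $(-1)^{|\sigma|}$ and exchanges $e^+$ with $e^-$. Thus $f_D=(-1)^uf_D$, and $f_D=0$ for odd $u$.

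By Proposition~\ref{reduction}, $\hat f_D$ is a linear combination of coefficients $r_n^\K$. By Statement~\ref{onehook}, its value on single hooks at $N=0$ is a constant times $|R|^n$. So $\eta(f_D)$ is a multiple of $(x-y)^n$. But $\eta(f_D)$ is homogeneous of degree $u=n-g+1<n$, and so it vanishes.
\end{proof}

The last condition is also the known vanishing of the $\gl(1|1)$ weight system on connected diagrams with at least two loops \cite{FKV}.

\subsection{Solutions of the equations}

The triangularity argument in the next lemma is due to Dasbach \cite{Dasbach}.

\begin{Lemma}\label{Ubasis}
Let $u>0$ be even and $m\ge1$.
\begin{enumerate}
\item[(a)] The polynomials $N^{m-l(\lambda)}Y_\lambda$ with $\lambda\in\Y$, $|\lambda|=u$ and $l(\lambda)\le m$ form a basis of $U_{m,u}$. In particular, $U_{1,u}=0$ and $U_{2,u}=\Q w_u$. The polynomials $Y_\lambda|_{N=0}$ are linearly independent.
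\item[(b)] $L$ maps the polynomials of length $m$ and weight $u$ onto those of length $m$ and weight $u-1$.
\item[(c)] $\eta(Y_\lambda)=0$ if $l(\lambda)$ is odd, and $\eta(Y_\lambda)=-2(x-y)^u$ if $l(\lambda)$ is even.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $\langle\cdot\rangle$ identifies symmetric polynomials in $m$ variables with polynomials of length $m$. Under this identification $L$ becomes $\sum_j\partial/\partial t_j$. The symmetric polynomials are freely generated by $e_1=\sum t_j$ and by the elementary symmetric functions of degrees $2,\dots,m$ in the variables $t_j-e_1/m$. In these generators $L=m\,\partial/\partial e_1$. This proves (b).

It also shows that $\dim U_{m,u}$ is the number of partitions of $u$ into parts from $\{2,\dots,m\}$. By transposition, this is the number of diagrams $\lambda$ in (a). So it remains to prove linear independence.

Pad $\lambda$ with zeros to $m$ parts. Then $N^{m-l(\lambda)}Y_\lambda=Y(2\lambda_1,\lambda_3,\dots,\lambda_m)$. Consider a monomial $p_{\mu_1}\cdots p_{\mu_m}$ in its expansion, with $\mu_1\ge\dots\ge\mu_m$. For each $j\ge3$, the factor with exponent $\lambda_j$ supplies one index $k_j\le\lambda_j$. Hence
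\[
\mu_j+\dots+\mu_m\le k_j+\dots+k_m\le\lambda_j+\dots+\lambda_m\qquad(j\ge3).
\]
The case $j=3$ gives $\mu_1+\mu_2\ge2\lambda_1$, so $\mu_1\ge\lambda_1$. Thus $\mu\ge\lambda$ in the dominance order.

If $\mu=\lambda$, then $k_j=\lambda_j$ for all $j\ge3$ and the two remaining indices equal $\lambda_1$. This term has coefficient $\pm\binom{2\lambda_1}{\lambda_1}\ne0$. The family is therefore triangular. For $m=l(\lambda)$ the distinguished monomial does not contain $N$, so triangularity persists at $N=0$. This proves (a).

To compute $\eta\langle F\rangle$, sum $F$ over $t_j\in\{x,y\}$ with a minus sign for each $y$. All the exponents in $Y_\lambda$ are positive. So the terms with $t_0=x$ give $(-1)^{l(\lambda)-1}(y-x)^u$, and the terms with $t_0=y$ give $-(x-y)^u$. This proves (c).
\end{proof}

Since $\eta(N)=0$, we obtain for even $u$
\begin{equation}\label{split}
\widetilde U_{g+1,u}=E_{g,u}\quad(g\text{ even}),\qquad
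\widetilde U_{g+1,u}=E_{g,u}\oplus\Q w_u\quad(g\ge3\text{ odd}).
\end{equation}
Lemma~\ref{Ubasis} also shows that \eqref{basis} is a basis of $\bigoplus_{u+g-1=n}E_{g,u}$.

\subsection{Examples for the Alexander polynomial}

At $N=0$ we have $w_2=-2C_1^2$, $w_4=6C_2^2-8C_1C_3$, and
\begin{align*}
\overline Y_{[1,1,1,1]}&=-2\,(C_1^4-4C_1C_3+3C_2^2),\\
\overline Y_{[2,2,2]}&=6\,(C_1^2C_4-2C_1C_2C_3+C_2^3),\\
\overline Y_{[2,2,1,1]}&=C_1^2w_4-w_6 .
\end{align*}
The first of these is the dispersion relation of the KP equation itself. It enters $\log\A_R^\K$ as a basis element in every even order $n\ge6$. The second enters in every odd order $n\ge7$, and it is proportional to the order 7 factor found in \cite{MS}. The third enters in every even order $n\ge8$.

By contrast, the solutions $C_1^3C_2-3C_1C_4+2C_2C_3$ and $C_2(C_1^4-4C_1C_3+3C_2^2)$ listed in \cite{MS} are never group factors. The first has odd weight, and the second is not annihilated by $L_0$.

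\section{The four-point identity}\label{sec:6}

Let $\mathcal T$ be the $\Q[N]$-module spanned by products of traces that are multilinear in four matrices $M_1,\dots,M_4$. We abbreviate $(123)(4)=\tr(M_1M_2M_3)\tr M_4$, and so on. The trace of the empty word is $N$. Let $\tau$ exchange $M_1$ and $M_2$, and define
\begin{equation}
(\Psi F)(M_1,M_2,M_3,M_4)=\sum_{i,j}F\big(M_1,[M_2,E_{ij}],[E_{ji},M_3],M_4\big).
\end{equation}
In a diagram, $\Psi$ joins edges 2 and 3 by a new edge. It is the two-particle Casimir operator that underlies Vogel's work \cite{Vogel}. Let $A,B$ be words in $M_1,M_4$, possibly empty. Then \eqref{fierz} gives
\begin{align}
\Psi\,(2A3B)&=(A)(23B)+(B)(2A3)-(3A)(2B)-(2A)(3B),\label{rule1}\\
\Psi\,(2A)(3B)&=\tr\big([A,M_2][M_3,B]\big).\label{rule2}
\end{align}

Let $\mathcal Z\subset\mathcal T$ be the submodule spanned by the products that contain a factor $(1)$, $(2)$ or $(3)$. It is preserved by $\tau$. It is also preserved by $\Psi$, which kills products containing $(2)$ or $(3)$ and retains a factor $(1)$. Put
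\begin{equation}
I=\tr\big([M_1,M_2][M_3,M_4]\big),\qquad J=(14)(23)-(13)(24),\qquad \Theta=\tfrac16(1-\tau)(\Psi-N)\Psi .
\end{equation}
The form $I$ is the weight of two adjacent trivalent vertices.

\begin{Proposition}\label{fourpoint}
We have
\begin{equation}
\boxed{\ \Theta I\equiv I+NJ \pmod{\mathcal Z}.\ }
\end{equation}
Moreover, $\Theta^kI\equiv I+NJ$ modulo $\mathcal Z+N^2\mathcal T$ for all $k\ge1$.
\end{Proposition}

\begin{proof}
Congruences are modulo $\mathcal Z$ unless stated otherwise. Introduce
\begin{gather*}
S=(1234)+(2143),\qquad K=(14)(23),\qquad G=(12)(34)+(13)(24),\\
T=(4)\big[(123)+(132)\big],\qquad I'=\tr\big([M_1,M_3][M_2,M_4]\big).
\end{gather*}
Then $I=S-(2134)-(2431)$. Rules \eqref{rule1} and \eqref{rule2} give
\begin{gather*}
\Psi S\equiv NS+2K,\qquad \Psi(2134)\equiv(4)(213)-G,\qquad \Psi(2431)\equiv(4)(231)-G,\\
\Psi K\equiv2NK,\qquad \Psi G=I+I',\qquad \Psi T\equiv NT .
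\end{gather*}
The first line yields
\begin{equation}\label{box}
\Psi I\equiv NS+2K+2G-T .
\end{equation}
Applying $\Psi-N$ once more,
\[
(\Psi-N)\Psi I\equiv 2NK+2NK+2(I+I')-2NG .
\]
We have $\tau I=-I$, and the Jacobi identity reads $I'-\tau I'=I$. Hence $(1-\tau)(I+I')=3I$. Also $(1-\tau)K=J$ and $(1-\tau)G=-J$. Therefore $6\,\Theta I\equiv6I+6NJ$, which is the first claim.

For the second claim it is enough to show that $\Theta J\in\mathcal Z+N\mathcal T$. We compute modulo this submodule. By the rules, $\Psi J\equiv-I'$. The operator $\Psi$ commutes with the exchange of $M_2$ and $M_3$, and this exchange maps $I$ to $I'$ and fixes $K$, $G$ and $T$. So \eqref{box} gives $\Psi^2J\equiv T-2(K+G)$. Both $T$ and $K+G$ are fixed by $\tau$, so $(1-\tau)\Psi^2J\equiv0$.
\end{proof}

\begin{Remark}
Joining edges 1 and 2 at a new vertex turns the identity into Vogel's value $N^3+12N$ for his vertex insertion $x_3$ \cite{Vogel}. Vertex insertions are the tool used in \cite{Lieberum,CDV}. They multiply the $\gl_N$ weight by multiples of $N$, so they give nothing at $N=0$. The uncontracted identity remains nontrivial there.
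\end{Remark}

\section{Every solution is a group factor}\label{sec:7}

\begin{Theorem}\label{main}
$V_{g,u}=E_{g,u}$ for all $g,u\ge1$.
\end{Theorem}

By Lemma~\ref{necessary}, we only need to realize the elements of $E_{g,u}$ for even $u$. We fix such a $u$ and omit it from the notation. The proof uses four lemmas. The first realizes the planar part, and it is Dasbach's construction \cite{Dasbach}. The second is standard. The last two supply the terms of higher genus.

\begin{Lemma}\label{planar}
For $g\ge2$, every element of $U_{g+1}$ is the length $g+1$ part of an element of $V_g$.
\end{Lemma}

\begin{proof}
For $g\ge3$, take a plane trivalent tree with $g$ leaves and join the leaves by an outer cycle. The resulting graph $\Gamma$ is a Halin graph, so it is planar and 3-connected. By Whitney's theorem \cite{Whitney}, exactly two choices of $\sigma$ have genus zero: the given embedding and its mirror image. For $g=2$ take the theta graph, for which the same holds by inspection.

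Each of the $g$ outer edges separates the outer face from its own inner face. Attach $a_1,\dots,a_g$ legs to these edges, with $\sum a_j=u$. Since $u$ is even, the two planar terms of \eqref{surface} are equal, and their sum is $\pm2Y(a_1,\dots,a_g)$. These polynomials span $U_{g+1}$ by Lemma~\ref{Ubasis}(a).
\end{proof}

\begin{Lemma}\label{bubble}
$N\,V_g\subset V_{g+1}$ for $g\ge1$.
\end{Lemma}

\begin{proof}
A bubble (a double edge) inserted into an edge acts by
\begin{equation}\label{bub}
M\longmapsto\sum_{i,j}[[M,E_{ij}],E_{ji}]=2NM-2\tr M\cdot1 .
\end{equation}
If at least one end of that edge is a trivalent vertex, the second term does not contribute.
\end{proof}

Call a pair of adjacent trivalent vertices of $D$ a \emph{good fragment} if its four outgoing edges can be numbered so that
\begin{itemize}
\item edges 1, 2 leave one vertex and edges 3, 4 leave the other;
\item edges 1, 2, 3 end at trivalent vertices outside the pair.
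\end{itemize}
Edge 4 may be a leg. For $F\in\mathcal T$, let $D[F]\in\mathcal R$ be the weight computed with $F$ in place of the fragment. This map is $\Q[N]$-linear, and $D[I]=\pm f_D$. It vanishes on $\mathcal Z$, because a factor $(1)$, $(2)$ or $(3)$ puts the identity matrix into a trivalent vertex.

Each application of $\Psi$ adds one loop, while $\tau$ adds none. Both preserve connectedness and the number of legs. Together with Lemma~\ref{bubble}, this shows that if $D$ has $g$ loops, then
\begin{equation}\label{raise}
D[\Theta^kI]\in V_{g+2k}.
\end{equation}

\begin{Lemma}\label{genus}
For $g\ge2$ we have $V_g\subset V_{g+2}+N\mathcal R$.
\end{Lemma}

\begin{proof}
Let $D$ be a connected diagram with $g\ge2$ loops. If a vertex carries two legs, or an edge joins a vertex to itself, then $f_D=0$. If $D$ has a double edge, then at least one of the two edges leaving this bubble ends at a trivalent vertex, since otherwise $g=1$. In that case $f_D\in N\mathcal R$ by \eqref{bub}.

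So we may assume that $D$ is a simple graph in which each vertex carries at most one leg. It has $u+2g-2>u$ trivalent vertices, so one of them, say $v$, carries no leg. Let $v'$ be a neighbour of $v$. The two other edges at $v$ end at trivalent vertices, and so does at least one of the two other edges at $v'$. Since $D$ is simple, these vertices lie outside the pair $(v,v')$. The pair is therefore a good fragment.

By Proposition~\ref{fourpoint}, $D[\Theta I]=\pm f_D+N\,D[J]$. The left-hand side lies in $V_{g+2}$ by \eqref{raise}.
\end{proof}

\begin{Lemma}\label{wheel}
For even $g\ge4$ we have $Nw_u\in V_g+N^2\mathcal R$.
\end{Lemma}

\begin{proof}
Let $D$ be the wheel with $u$ legs and with a bubble inserted into its rim. It has two loops. Take one vertex of the bubble together with the adjacent vertex of the wheel. Let edges 1, 2 be the two sides of the bubble, edge 3 the next rim edge, and edge 4 the leg. This is a good fragment.

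Contracting edges 1, 2 with the other vertex of the bubble maps a form $F$, up to a sign independent of $F$, to $\sum_{i,j}F([M,E_{ij}],E_{ji},M_3,M_4)$. By \eqref{bub} and \eqref{fierz},
\[
I\longmapsto 2N\tr\big(M[M_3,M_4]\big),\qquad J\longmapsto2\tr\big(M[M_3,M_4]\big).
\]
Both results are multiples of a single trivalent vertex, and this vertex restores the wheel. Hence $D[I+NJ]=\pm4Nw_u$. By Proposition~\ref{fourpoint}, $D[\Theta^kI]\equiv\pm4Nw_u$ modulo $N^2$ for every $k\ge1$. By \eqref{raise}, $D[\Theta^kI]\in V_{2+2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $g$. For $g=1$ both spaces equal $\Q w_u$.

Let $g\ge2$ and $f\in E_g$. By Lemmas~\ref{planar} and \ref{necessary}, we can subtract an element of $V_g$ and assume that $f\in\widetilde U_{g-1}$ and $\eta(f)=0$. For $g=2$ this gives $f\in U_1=0$. For $g=3$ it makes $f$ a multiple of $w_u$, and $\eta(w_u)\ne0$ forces $f=0$.

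Now let $g\ge4$. Then $f\in E_{g-2}=V_{g-2}$. By Lemma~\ref{genus}, $f=v+Nf_1$ for some $v\in V_g$ and $f_1\in\mathcal R$. Here $Nf_1\in\widetilde U_{g+1}$. Since $L$ commutes with multiplication by $N$, it follows that $f_1\in\widetilde U_g$. It remains to prove that
\begin{equation}\label{last}
N\,\widetilde U_g\subset V_g .
\end{equation}
The induction hypothesis and Lemma~\ref{bubble} give $NE_{g-1}=NV_{g-1}\subset V_g$. If $g$ is odd, then $\widetilde U_g=E_{g-1}$ by \eqref{split}, and \eqref{last} follows.

If $g$ is even, then $\widetilde U_g=E_{g-1}\oplus\Q w_u$, so we also need $Nw_u\in V_g$. By Lemma~\ref{wheel}, $Nw_u=v'+N^2f_2$ with $v'\in V_g$. As before, $Nf_2\in\widetilde U_g$. Moreover $\eta(Nf_2)=0$, because $\eta(N)=0$. Thus $Nf_2\in E_{g-1}$, and so $N^2f_2\in V_g$. This proves \eqref{last}.
\end{proof}

We can now prove the statements of Section~\ref{sec:3}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
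The description of $\G_n$ follows from Proposition~\ref{reduction} and Theorem~\ref{main}. The basis was obtained after \eqref{split}. The weight system maps $\Prim_n$ onto $\G_n$, so the $v_{n,f}$ are linearly independent linear functions of $z_n(\K)$. They are algebraically independent by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(a) Setting $N=0$ in Theorem~\ref{thmA} shows that the conditions are necessary and that $w_n$ and the $\overline Y_\lambda$ span $\G_n^0$. These polynomials are independent by Lemma~\ref{Ubasis}(a).

Conversely, let $f\in\Q[p_1,p_2,\dots]$ have length $m$ and even weight $u>0$, and let $L_0f=0$. We may assume $m\ge2$, since $L_0p_u\neq0$. Then $Lf=Nf'$ for some $f'$. By Lemma~\ref{Ubasis}(b), $f'=Lf''$ with $f''$ of length $m-1$ and weight $u$. The polynomial $f-Nf''$ lies in $U_{m,u}$, specializes to $f$ at $N=0$, and has the same image under $\eta$. Lifting each homogeneous component in this way turns a solution of the conditions at $N=0$ into a solution of the conditions of Theorem~\ref{thmA}.

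(b) Let $\mathcal S$ be the algebra of polynomials in the $C_k$ that are annihilated by $L_0$ and have only terms of even weight. By the lifting above, $\mathcal S$ is spanned by $1$, the $w_u$ and the $\overline Y_\lambda$ at $N=0$. Each $w_u$ and each $\overline Y_\lambda$ lies in some $\G^0_n$.

Exponentiate \eqref{log} at $N=0$. Since the $v_{n,f}$ are algebraically independent, the coefficients of $\h^n$ in $\A_R^\K$ span all products of primitive factors of total order $n$. Over all orders they therefore span exactly $\mathcal S$.

For $f\in\mathcal S$, the polynomial $\eta(f)$ depends only on $x-y$. Let $\pi(f)\in\Q[C_1^2]$ be obtained from it by replacing $x-y$ with $C_1$. Then $\pi$ is a projection of $\mathcal S$ with kernel $\mathcal S\cap\Al$. By Statement~\ref{onehook}, $\pi$ maps the expansion of $\A^\K_R(q)$ to that of $\A^\K_{[1]}(q^{|R|})$. The coefficients of the difference thus span $(1-\pi)\mathcal S=\mathcal S\cap\Al$.
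\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $\alpha(z)=\sum_{\lambda\in\Y}z^{|\lambda|+l(\lambda)}$. The pairs $(\lambda,k)$ for which $n+2-|\lambda|-l(\lambda)-k$ is even and nonnegative are counted by the coefficient of $z^{n+2}$ in $\alpha(z)/\big((1-z)(1-z^2)\big)$. Those with $k=0$ are counted by $\alpha(z)/(1-z^2)$. The basis \eqref{basis} omits exactly the pairs with $k=0$, $l(\lambda)=2$ and $|\lambda|<n$. For even $n$ there are $n/2-1$ of them, and for odd $n$ there are none. This accounts for the term $-z^6/(1-z^2)^2$ in both formulas.

Diagrams with $\lambda_1=\lambda_2$ and exactly $m$ rows are counted, by size, by $t^m/\prod_{i=2}^m(1-t^i)$. Euler's identity gives
\[
F(t):=\sum_{m\ge2}\frac{z^mt^m}{\prod_{i=2}^m(1-t^i)}=(1-t)\Big[\prod_{i\ge1}\frac1{1-zt^i}-1\Big]-zt .
\]
The infinite product equals $(1-z)P(z)$ at $t=z$. It equals $(1-z)Q(z)$ at $t=-z$, because $\prod_{i\ge1}(1+t^i)^{-1}=\prod_{i\ge1}(1-t^{2i-1})$. Keeping only even $|\lambda|$, we find
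\[
\alpha(z)=\tfrac12\big(F(z)+F(-z)\big)=\tfrac12(1-z)^2P(z)+\tfrac12(1-z^2)Q(z)-1 .
\]
This proves \eqref{gf} and \eqref{gf0}.

Let $\delta(m)=p(m)-p(m-1)$. The classical asymptotic formula $\delta(m)\sim\pi p(m)/\sqrt{6m}$ gives $\delta(m+1)/\delta(m)\to1$. The coefficient of $z^m$ in $P(z)/(1+z)$ is $\delta(m)+\delta(m-2)+\cdots$. It is therefore asymptotic to half of $\sum_{j\le m}\delta(j)=p(m)$. The coefficients of $Q$ are bounded by the numbers of partitions into distinct parts, which are $O(e^{\pi\sqrt{m/3}})$. So the remaining terms of \eqref{gf} are negligible, and $d_n\sim p(n+2)/4\sim p(n)/4$.
\end{proof}

\begin{Remark}
For a fixed even number of legs, the same count gives
\[
\sum_{g\ge1}\big(\dim V_{g,u}-1\big)z^{g-1}=\frac{z^3+\sum_\lambda z^{l(\lambda)-2}}{(1-z)(1-z^2)},
\]
where the sum is over $\lambda\in\Y$ with $|\lambda|=u$ and $l(\lambda)\ge3$. For $u=2,4,6$ the numerators are $z^3$, $z^2+z^3$ and $z+z^2+z^3+z^4$. These are exactly the formulas that Broadhurst \cite{Broadhurst} fitted to Kneissler's data for orientable surfaces.
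\end{Remark}

\section{Discussion}

The primitive group factors of the colored HOMFLY polynomial are now described in every order, and the inclusion of \cite{MS} is replaced by an equality. Condition (i), the parity of the weight and condition (ii) can be read off from each surface separately. The KP dispersion relations are the only constraint that connects surfaces of different genus. In particular, the primitive factors have no further hidden symmetry.

Several questions remain.
\begin{itemize}
\item All group factors of $\HH^\K_R$ are products of the elements \eqref{basis}. These products satisfy linear relations, such as $w_2\cdot Nw_4=w_4\cdot Nw_2$ in order 7. We have not determined all such relations, so we do not obtain the dimension of the space of non-primitive factors.
\item The colored Kauffman polynomial requires an analogue of Proposition~\ref{fourpoint} for $\mathfrak{so}_N$. We expect additional constraints there, coming from low-rank isomorphisms and from triality.
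\item Theorem~\ref{main} gives the rank of the $\gl_N$ weight system on connected diagrams in every bidegree. It does not describe the kernel, which was studied in low orders in \cite{KLS}.
\item Theorem~\ref{thmB} singles out the dispersion relations that are invariant under shifts of the spectral parameter. It would be interesting to know whether this subalgebra has a direct meaning for the $\tau$-functions.
\end{itemize}

\end{document}
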